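\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\setlist[enumerate]{label=\textit{\roman*.)},itemsep=1pt,topsep=3pt}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Sharp Estimates and Coarsest Topologies\\ for Star Products of Exponential Type}
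\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend every seminorm on a complex vector space to the symmetric algebra, in such a way that Hilbert seminorms yield the Fock seminorms used by Sch\"otz and Waldmann. A star product of exponential type satisfies an estimate between these extensions if and only if a quadratic inequality holds on the underlying space, and the best constant is then one. This gives the optimal form of their continuity theorem and extends it to all locally convex spaces. We also prove that the symmetric algebra over a normed space has a coarsest topology of the kind they consider if and only if every bounded bilinear form factors through a Hilbert space. For an infinite-dimensional $L^s$ this happens exactly when $s\ge 2$.
\end{abstract}

\tableofcontents

\section{Introduction}

In deformation quantization \cite{BFFLS}, the commutation relations over a space $V$ of linear observables are expressed by a product on the symmetric algebra $\Sym(V)$. It depends on a bilinear form $\Lambda$, which contains Planck's constant and the choice of an ordering, and is determined by the formal identity
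\[
 \E^{x}\star_\Lambda \E^{y}=\E^{\Lambda(x,y)}\,\E^{x+y}.
\]
The exponentials themselves exist only in a completion of $\Sym(V)$. One therefore needs a topology for which the product is continuous, and a coarse one is preferable because it admits more observables. Two questions arise: which continuity estimates are true, and is there a best topology?

In finite dimensions the Moyal product converges on entire functions of order two and minimal type \cite{OMMY}. Waldmann \cite{W14} treated every locally convex space by means of projective tensor powers. Sch\"otz and Waldmann \cite{SW} replaced these by the smaller Fock seminorms, assuming that the topology of $V$ is given by Hilbert seminorms. Their main result \cite[Thm.~2.13]{SW} is the continuity of $\star_\Lambda$ in this setting. They also show that their topology is the coarsest one for which all Hermitian star products, the involution and the projection to the scalars are continuous \cite[Thm.~3.5]{SW}. We refer to \cite{W19} for a survey, and to Heins \cite{H} for injective tensor powers and their relation to holomorphic functions.

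The estimates in \cite{W14,SW} bound the series for $\star_\Lambda$ term by term and are not optimal. Sharp results are known in a commutative situation. Da Pelo, Lanconelli and Stan \cite{DLS} used a theorem of Lieb to prove sharp Gaussian $L^p$-inequalities for products interpolating between the Wick and the pointwise product. There $\Lambda$ is positive and symmetric, and the operators describing $\Lambda$ and the norms commute. We follow their idea of using a Brascamp--Lieb inequality, but apply it to a complex Gaussian vector, which makes symmetry and commutativity unnecessary.

We associate to every seminorm $p$ on $V$ a seminorm $p^\bullet$ on $\Sym(V)$, equal to the one of \cite{SW} if $p$ is a Hilbert seminorm. For two factors, Theorem~\ref{thm:sharp} says that an estimate $r^\bullet(X\star_\Lambda Y)\le C\,p_1^\bullet(X)\,p_2^\bullet(Y)$ holds if and only if
\[
 r(x+y)^2+2\re\Lambda(x,y)\le p_1(x)^2+p_2(y)^2\qquad\text{for all }x,y\in V,
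\]
and that one can then take $C=1$. The same is true for any number of factors. We obtain a topology for every locally convex space which is coarser than that of \cite{W14} and reduces to that of \cite{SW} where the latter is defined.

One would like the characterization as a coarsest topology to extend in the same way. It does not, and for normed spaces we find the exact condition: by Theorem~\ref{thm:coarsest}, a coarsest topology exists if and only if all bounded bilinear forms factor through a Hilbert space. Sufficiency follows quickly from \cite{SW} and holds for all Hausdorff locally convex spaces. Necessity is the hard part, and we leave it open for spaces that are not normable. The proof combines a factorization criterion of Lindenstrauss and Pe{\l}czy\'nski \cite{LP} with random tensors. It is related to the work of Aubrun and M\"uller-Hermes \cite{AM}, in which high tensor powers of an operator detect the norm dual to Hilbert space factorization. Here we work with symmetric tensors of the fixed degree seven.

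The text is arranged as follows. Section~\ref{sec:construction} starts with the Gaussian inequality, introduces the seminorms $p^\bullet$, and ends with the sharp estimate and the continuity of the product in Theorems~\ref{thm:sharp} and~\ref{thm:continuity}. Section~\ref{sec:coarsest} deals with coarsest topologies. In Section~\ref{sec:examples} we evaluate both criteria for Hilbert spaces and for classical Banach spaces.

\medskip\noindent
\textbf{Notation:} The product of $\Sym(V)$ is $\vee$, and $\langle X\rangle_0$ is the scalar part of $X$. A linear map $T$ induces an algebra homomorphism $\Sym(T)$, and we identify $\Sym(V_1\oplus V_2)$ with $\Sym(V_1)\otimes\Sym(V_2)$. For a Hilbert seminorm $h$, the Fock seminorm $\|\cdot\|_h^\bullet$ of \cite[Def.~2.1]{SW} comes from the Hermitian form for which different degrees are orthogonal and $\langle x^k|y^k\rangle^\bullet_h=k!\,\langle x|y\rangle_h^k$. On a Hilbert space we omit the index. Thus $\Sym(\CC^d)$ is the space of polynomials in $z_1,\dots,z_d$, and the monomials $z^\alpha/\sqrt{\alpha!}$ are orthonormal. The singular values of a matrix $M$ are $s_1(M)\ge s_2(M)\ge\cdots$, its operator norm is $\|M\|$, and its Hilbert--Schmidt norm is $\|M\|_\HS$.

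\section{Construction of the Topology}\label{sec:construction}

For a complex quadratic form $q$ on a complex vector space $V$, let $\Delta_q$ be the second order operator on $\Sym(V)$ with $\Delta_q(x^k)=k(k-1)q(x)x^{k-2}$. As formal series, $\E^{\Delta_q}\E^{x}=\E^{q(x)}\E^x$. Since the powers $x^k$ span $\Sym(V)$, this gives
\begin{equation}\label{eq:rules}
 \E^{\Delta_q}\E^{\Delta_{q'}}=\E^{\Delta_{q+q'}}\qquad\text{and}\qquad
 \E^{\Delta_q}\,\Sym(T)=\Sym(T)\,\E^{\Delta_{q\circ T}}.
\end{equation}
In the same way, the star product of \cite[Def.~2.9]{SW} satisfies
\begin{equation}\label{eq:star}
 X_1\star_\Lambda\cdots\star_\Lambda X_m=\Sym(\Sigma)\,\E^{\Delta_{q_\Lambda}}(X_1\otimes\cdots\otimes X_m),
\end{equation}
where $\Sigma(x)=x_1+\dots+x_m$ and $q_\Lambda(x)=\sum_{i<j}\Lambda(x_i,x_j)$ for $x\in V^m$.

\subsection{A Gaussian Inequality}

We use the Brascamp--Lieb inequality in the form of Chen, Dafnis and Paouris \cite[Thm.~1(i)]{CDP}, with all exponents equal to two. Let $(\zeta_1,\dots,\zeta_m)$ be a centred real Gaussian vector, divided into blocks, whose covariance matrix $\Gamma=(\Gamma_{ij})$ satisfies $\Gamma\le 2\operatorname{diag}(\Gamma_{11},\dots,\Gamma_{mm})$. Then
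\begin{equation}\label{eq:BL}
 \EE\prod_i f_i(\zeta_i)\le\prod_i\big(\EE f_i(\zeta_i)^2\big)^{1/2}
\end{equation}
for all non-negative measurable functions $f_i$.

\begin{definition}
A \emph{block space} $(H,q)$ is a finite-dimensional complex Hilbert space with an orthogonal decomposition $H=H_1\oplus\dots\oplus H_m$, together with a complex quadratic form $q$ that vanishes on each $H_i$. A \emph{unit product} is an element $G=G_1\vee\dots\vee G_m$ with $G_i\in\Sym(H_i)$ and $\|G_i\|^\bullet\le1$.
\end{definition}

\begin{lemma}\label{lem:scalar}
Let $(H,q)$ be a block space with $2\re q(x)\le\|x\|^2$ for all $x\in H$. Then every unit product satisfies $|\langle \E^{\Delta_q}G\rangle_0|\le1$.
\end{lemma}

\begin{proof}
Multiplying $x$ by a phase shows that $2|q(x)|\le\|x\|^2$. In an orthonormal basis adapted to the blocks we have $2q(x)=x^tQx$, where $Q$ is symmetric and its diagonal blocks vanish. By Takagi's factorization, $Q=U\operatorname{diag}(s_1,\dots,s_d)U^t$ with $U$ unitary and $0\le s_a\le1$. Take independent real standard Gaussians $g_a,g_a'$ and put
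\[
 \zeta=U\theta,\qquad \theta_a=\sqrt{\tfrac{1+s_a}{2}}\,g_a+\I\sqrt{\tfrac{1-s_a}{2}}\,g_a'.
\]
Then $\EE\,\zeta\zeta^t=Q$ and $\EE\,\zeta\zeta^*=1$. The first identity gives $\EE\,\E^{x^t\zeta}=\E^{q(x)}$, and therefore $\langle\E^{\Delta_q}G\rangle_0=\EE\,G(\zeta)$ for every polynomial $G$.

Since the diagonal blocks of $Q$ vanish, the component $\zeta_i$ in $H_i$ is a standard circular complex Gaussian. Its real covariance is thus $\frac12$ times the identity, and $\EE|G_i(\zeta_i)|^2=(\|G_i\|^\bullet)^2$. The real covariance of the whole vector $\zeta$ has the eigenvalues $(1\pm s_a)/2\le1$. Hence \eqref{eq:BL} applies to $f_i=|G_i|$ and proves the claim.
\end{proof}

\begin{definition}
Let $p$ be a seminorm on $V$. A \emph{$p$-presentation} $(H,q,T)$ consists of a block space and a linear map $T\colon H\to V$ such that
\begin{equation}\label{eq:presentation}
 p(Tx)^2+2\re q(x)\le\|x\|^2\qquad\text{for all }x\in H.
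\end{equation}
\end{definition}

\begin{proposition}\label{prop:key}
Let $h$ be a Hilbert seminorm, $(H,q,T)$ an $h$-presentation and $G$ a unit product. Then $\|\Sym(T)\E^{\Delta_q}G\|_h^\bullet\le1$.
\end{proposition}

\begin{proof}
Restricting to the range of $T$ and dividing by the kernel of $h$, we may assume that $V=\CC^d$ with its standard norm. Let $\beta(x,y)=x^ty$. A check on monomials gives $\langle Y|Z\rangle^\bullet=\langle\overline Y\star_\beta Z\rangle_0$, where the bar conjugates the coefficients. By \eqref{eq:rules} and \eqref{eq:star},
\[
 \big\langle Y\,\big|\,\Sym(T)\E^{\Delta_q}G\big\rangle^\bullet=\big\langle\E^{\Delta_{\tilde q}}(\overline Y\otimes G)\big\rangle_0,
 \qquad \tilde q(x_0,x)=\beta(x_0,Tx)+q(x).
\]
Now $(\CC^d\oplus H,\tilde q)$ is a block space with one more block, and
\[
 2\re\tilde q(x_0,x)\le\|x_0\|^2+\|Tx\|^2+2\re q(x)\le\|x_0\|^2+\|x\|^2 .
\]
Apply Lemma~\ref{lem:scalar} and take the supremum over $\|Y\|^\bullet\le1$.
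\end{proof}

\subsection{Extension of Arbitrary Seminorms}

Proposition~\ref{prop:key} describes the Fock unit ball in terms which make sense for every seminorm.

\begin{definition}\label{def:extension}
For a seminorm $p$ on $V$, let $p^\bullet$ be the Minkowski functional of the convex hull of all elements $\Sym(T)\E^{\Delta_q}G$, where $(H,q,T)$ is a $p$-presentation and $G$ is a unit product. Define $p^\circ$ in the same way, using only presentations with one block, for which $q=0$.
\end{definition}

The unit ball of $p^\circ$ is thus generated by the images of Fock unit balls under contractions from Hilbert spaces to $(V,p)$. Let $W$ be finite-dimensional, $T\colon W\to V$ linear, and $h\ge p\circ T$ a Hilbert seminorm on $W$. Approximating $h$ from above by Hilbert norms, we get
\begin{equation}\label{eq:upper}
 p^\bullet(\Sym(T)G)\le p^\circ(\Sym(T)G)\le\|G\|_h^\bullet\qquad\text{for all }G\in\Sym(W).
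\end{equation}
In particular both functionals are finite. Their defining sets are balanced, so they are seminorms.

\begin{proposition}\label{prop:properties}
Let $p$ be a seminorm on $V$.
\begin{enumerate}
\item If $\Phi\colon V\to\tilde V$ is linear or antilinear and $r$ is a seminorm on $\tilde V$ with $r\circ\Phi\le p$, then $r^\bullet\circ\Sym(\Phi)\le p^\bullet$.
\item If $p$ is a Hilbert seminorm, then $p^\bullet=\|\cdot\|_p^\bullet$.
\item One has $|\langle X\rangle_0|\le p^\bullet(X)$, $p^\bullet|_V=p$, and $p^\bullet(x_1\vee\dots\vee x_k)\le\E^{k/2}\sqrt{k!}\,\prod_ip(x_i)$.
\item One has $p^\bullet\le p^\circ\le(\sqrt2\,p)^\bullet$.
\end{enumerate}
\end{proposition}

\begin{proof}
For \textit{i.)}, replace $T$ by $\Phi T$; in the antilinear case also conjugate $H$ and $q$. Part \textit{ii.)} is Proposition~\ref{prop:key} together with \eqref{eq:upper}.

The lower bounds in \textit{iii.)} follow from the first two parts, applied to linear functionals $\rho$ with $|\rho|\le p$. If all $p(x_i)\le1$, then $Te_i=x_i/\sqrt k$ defines a contraction from $\CC^k$ to $(V,p)$. So \eqref{eq:upper} gives $p^\bullet(x_1\vee\dots\vee x_k)\le k^{k/2}\le\E^{k/2}\sqrt{k!}$, and for $k=1$ also $p^\bullet|_V\le p$.

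For \textit{iv.)}, let $(H,q,T)$ be a $\sqrt2\,p$-presentation. The real quadratic form $Q(x)=\|x\|^2-2\re q(x)$ satisfies $Q(x)\ge2p(Tx)^2$. Put
\[
 h(x)^2=\inf\{Q(a)+Q(\I b)\mid a+b=x\}.
\]
This is a non-negative real quadratic form invariant under multiplication by $\I$, so $h$ is a complex Hilbert seminorm. Since $h^2\le Q$, Proposition~\ref{prop:key} gives $\|\E^{\Delta_q}G\|_h^\bullet\le1$ for every unit product. Moreover
\[
 p(T(a+b))^2\le2p(Ta)^2+2p(Tb)^2\le Q(a)+Q(\I b),
\]
so $p\circ T\le h$. Now \eqref{eq:upper} yields $p^\circ(\Sym(T)\E^{\Delta_q}G)\le1$.
\end{proof}

\subsection{Estimates for the Star Product}

\begin{theorem}\label{thm:sharp}
Let $\Lambda$ be a bilinear form on a complex vector space $V$, and let $r,p_1,\dots,p_m$ be seminorms on $V$. The following are equivalent:
\begin{enumerate}
\item There is a constant $C$ such that, for all $X_1,\dots,X_m\in\Sym(V)$,
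\[
 r^\bullet(X_1\star_\Lambda\cdots\star_\Lambda X_m)\le C\,p_1^\bullet(X_1)\cdots p_m^\bullet(X_m).
\]
\item This estimate holds with $C=1$.
\item For all $x_1,\dots,x_m\in V$,
\begin{equation}\label{eq:condition}
 r(x_1+\dots+x_m)^2+2\re\sum_{i<j}\Lambda(x_i,x_j)\le\sum_ip_i(x_i)^2.
\end{equation}
\end{enumerate}
No constant $C<1$ is possible.
\end{theorem}

\begin{proof}
Assume \textit{iii.)}. By multilinearity it suffices to consider $X_i=\Sym(T_i)\E^{\Delta_{q_i}}G^{(i)}$ for $p_i$-presentations $(H^{(i)},q_i,T_i)$ and unit products $G^{(i)}$. On $H=\bigoplus_iH^{(i)}$, decomposed into all the blocks of the $H^{(i)}$, put
\[
 Tx=\sum_iT_ix_i,\qquad q(x)=\sum_iq_i(x_i)+\sum_{i<j}\Lambda(T_ix_i,T_jx_j).
\]
Then $q$ vanishes on every block, and \eqref{eq:condition} gives
\[
 r(Tx)^2+2\re q(x)\le\sum_i\big(p_i(T_ix_i)^2+2\re q_i(x_i)\big)\le\|x\|^2.
\]
So $(H,q,T)$ is an $r$-presentation. By \eqref{eq:rules} and \eqref{eq:star}, the star product of the $X_i$ equals $\Sym(T)\E^{\Delta_q}(G^{(1)}\vee\dots\vee G^{(m)})$. This proves \textit{ii.)}, which trivially implies \textit{i.)}.

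Assume \textit{i.)} and fix $x_1,\dots,x_m$. Put $c=r(\sum_ix_i)$ and choose a linear functional $\rho$ with $|\rho|\le r$ and $\rho(\sum_ix_i)=c$. Let $\delta$ be the character of $(\Sym(V),\vee)$ that extends $c\rho$. The polynomial $\Sym(\rho)X=\sum_k a_kz^k$ satisfies $\sum_k k!\,|a_k|^2\le r^\bullet(X)^2$ by Proposition~\ref{prop:properties}. Hence $|\delta(X)|\le\E^{c^2/2}r^\bullet(X)$ by the Cauchy--Schwarz inequality.

Take $X_i=\sum_{k\le n}x_i^k/k!$. A seminorm on a complex line is a Hilbert seminorm, so \eqref{eq:upper} gives $p_i^\bullet(X_i)\le\E^{p_i(x_i)^2/2}$. The number $\delta(X_1\star_\Lambda\cdots\star_\Lambda X_m)$ is a partial sum, evaluated at $t=(1,\dots,1)$, of the Taylor series of the entire function
\[
 t\mapsto\exp\Big(\sum_{i<j}t_it_j\Lambda(x_i,x_j)+c\sum_it_i\rho(x_i)\Big).
\]
Letting $n\to\infty$ we obtain
\[
 \exp\Big(\re\sum_{i<j}\Lambda(x_i,x_j)+\tfrac12c^2\Big)\le C\exp\Big(\tfrac12\sum_ip_i(x_i)^2\Big).
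\]
Replacing all $x_i$ by $\lambda x_i$ and letting $\lambda\to\infty$ gives \eqref{eq:condition}. Finally, $X_1=\dots=X_m=1$ shows that $C\ge1$.
\end{proof}

\begin{corollary}\label{cor:uniform}
If $|\Lambda(x,y)|\le R\,p(x)p(y)$ for all $x,y\in V$, then
\[
 p^\bullet(X_1\star_\Lambda\cdots\star_\Lambda X_m)\le\prod_{i=1}^m\big(\sqrt{m+(m-1)R}\;p\big)^\bullet(X_i).
\]
In general the number $m+(m-1)R$ cannot be decreased, even at the cost of a constant factor.
\end{corollary}

\begin{proof}
Condition \eqref{eq:condition} follows from $2p(x_i)p(x_j)\le p(x_i)^2+p(x_j)^2$. It is an equality for $V=\CC$, $p=|\cdot|$, $\Lambda(x,y)=Rxy$ and $x_1=\dots=x_m=1$.
\end{proof}

For two factors this gives the dilation $2+R$ and the constant $1$. The corresponding values in \cite[Lem.~2.12]{SW}, for Hilbert seminorms and $R>1/2$, are $8R$ and $4R/(2R-1)$.

\begin{theorem}\label{thm:continuity}
Let $V$ be any Hausdorff locally convex space, and let $\tau_V$ be the topology on $\Sym(V)$ defined by the $p^\bullet$, or equivalently by the $p^\circ$, for all continuous seminorms $p$.
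\begin{enumerate}
\item For every continuous bilinear form $\Lambda$, the product $\star_\Lambda$ is continuous. For $X,Y$ in the completion, the power series $X\star_{z\Lambda}Y$ converges absolutely and locally uniformly in $z\in\CC$.
\item The topology $\tau_V$ is Hausdorff and induces the given topology on $V$. It is coarser than the projective topology of \cite{W14} with weights $\sqrt{k!}$. If $V$ is defined by Hilbert seminorms, it equals the topology of \cite{SW}.
\end{enumerate}
\end{theorem}

\begin{proof}
The continuous seminorms with $|\Lambda(x,y)|\le p(x)p(y)$ are cofinal, so Corollary~\ref{cor:uniform} gives continuity. Write $X\star_{z\Lambda}Y=\sum_nz^nC_n(X,Y)$. For such $p$ and every $R>0$, Cauchy's formula on the circle $|z|=R$ gives
\[
 p^\bullet(C_n(X,Y))\le R^{-n}\,(\sqrt{2+R}\,p)^\bullet(X)\,(\sqrt{2+R}\,p)^\bullet(Y).
\]
This extends to the completion and proves \textit{i.)}. Every finite-dimensional subspace of $V$ is normed by some continuous Hilbert seminorm, so $\tau_V$ is Hausdorff. The remaining assertions follow from Proposition~\ref{prop:properties}.
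\end{proof}

\section{Existence of a Coarsest Topology}\label{sec:coarsest}

In this section $V$ is a Hausdorff locally convex space with a continuous antilinear involution $x\mapsto\overline x$, which induces an involution ${}^*$ of $\Sym(V)$. A bilinear form is Hermitian if $\Lambda(x,y)=\overline{\Lambda(\overline y,\overline x)}$.

\subsection{Admissible Topologies and Hilbertian Forms}

\begin{definition}
A locally convex topology on $\Sym(V)$ is \emph{admissible} if it makes ${}^*$, $\langle\,\cdot\,\rangle_0$ and the products $\star_\Lambda$ for all continuous Hermitian forms $\Lambda$ continuous. A bilinear form $\Lambda$ is \emph{Hilbertian} if $|\Lambda(x,y)|\le h(x)h(y)$ for some continuous Hilbert seminorm $h$ and all $x,y$.
\end{definition}

Continuity of products always means joint continuity. The topology $\tau_V$ is admissible by Section~\ref{sec:construction}. On a normed space, $\Lambda$ is Hilbertian exactly if the associated operator $V\to V'$ factors through a Hilbert space.

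\begin{proposition}\label{prop:sufficient}
If all continuous bilinear forms on $V$ are Hilbertian, then the Fock seminorms of the continuous Hilbert seminorms define the coarsest admissible topology.
\end{proposition}

\begin{proof}
This topology is admissible by Corollary~\ref{cor:uniform} and Proposition~\ref{prop:properties}. For minimality we argue as in \cite[Thm.~3.5]{SW}. The form $\Lambda_h(x,y)=\langle\overline x|y\rangle_h$ is Hermitian, and $(\|X\|_h^\bullet)^2=\langle X^*\star_{\Lambda_h}X\rangle_0$. So $\|\cdot\|_h^\bullet$ is continuous in every admissible topology.
\end{proof}

For the converse, let $V$ be normed for the rest of the section. Let $E=\{x\in V\mid\overline x=x\}$, and let $\A$ be the closed unit ball of the Banach space of bounded real bilinear forms on $E$. We extend these forms complex bilinearly to $V$. Every continuous bilinear form on $V$ can then be written as $t(A_1+\I A_2)$ with $t\ge1$ and $A_1,A_2\in\A$. It is Hilbertian if $A_1$ and $A_2$ are.

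We need the following criterion from \cite{LP}, see also \cite[Thm.~2.4]{P}. A form $B\in\A$ is Hilbertian if and only if the numbers
\begin{equation}\label{eq:LP}
 \sum_{i,j=1}^dU_{ij}B(x_i,y_j)
\end{equation}
are bounded, where $d\in\NN$ is arbitrary, $U$ is an orthogonal matrix, and $x_i,y_j\in E$ satisfy $\sum_i\|x_i\|^2\le1$ and $\sum_j\|y_j\|^2\le1$.

If these numbers are unbounded, we will build tensors $\sum_ix_i\otimes\eta_i$ and $\sum_jy_j\otimes\eta_j'$. Contracting $\eta_i$ with $\eta_j$, or $\eta_i'$ with $\eta_j'$, will give approximately a bounded multiple of $\delta_{ij}$. Contracting $\eta_i$ with $\eta_j'$ will give approximately a multiple of $U_{ij}$. Each family is then small in some admissible topology, but no admissible topology makes both small.

\subsection{Topologies Defined by Diagrams}

A \emph{system} is a family $(Z_\iota)_{\iota\in I}$ in $E^{\otimes7}$ together with a subset $I_A\subseteq I$ for every $A\in\A$. For finite $F\subseteq\A$ put $I_F=\bigcap_{A\in F}I_A$. The image of $Z_\iota$ in $\Sym(V)$ is denoted by $\widehat Z_\iota$.

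A \emph{diagram} of the system has finitely many vertices of two kinds. A \emph{large} vertex is labelled by an index $\iota$ and has seven legs, the tensor factors of $Z_\iota$. A \emph{small} vertex is labelled by a vector in the unit ball of $E$ and has one leg. Some legs are joined in ordered pairs by edges, and each edge carries a form $A\in\A$. There are two rules:
\begin{enumerate}
\item No edge joins a vertex to itself.
\item An edge carrying $A$ may end at a large vertex $\iota$ only if $\iota\in I_A$.
\end{enumerate}
The \emph{value} of the diagram is the element of $\Sym(V)$ obtained by applying the forms to the joined legs and multiplying the free legs. The empty diagram has value $1$. A diagram without free legs is \emph{closed}, and its value is a real number.

\begin{definition}
A system is \emph{tame} if, for every $N$, the values of the closed diagrams with at most $N$ large vertices are bounded.
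\end{definition}

\begin{lemma}\label{lem:topology}
For every tame system there is an admissible topology in which each neighbourhood of zero absorbs $\{\widehat Z_\iota\mid\iota\in I_F\}$ for some finite $F\subseteq\A$.
\end{lemma}

\begin{proof}
Let $C_{N,F}$ be the absolutely convex hull of the values of all diagrams with at most $N$ vertices whose large vertices have labels in $I_F$. For a sequence $\theta$ of positive numbers, let $\mathcal U(F,\theta)$ be the convex hull of $\bigcup_{N\ge1}\theta_NC_{N,F}$. These sets are absolutely convex and absorbing, and they form a filter base stable under dilations. They are therefore a base of zero neighbourhoods for a locally convex topology, which has the stated absorption property.

Each $\mathcal U(F,\theta)$ is $^*$-invariant, because the values of diagrams are real. The scalar part of a diagram that is not closed vanishes. By tameness, $\langle\,\cdot\,\rangle_0$ is thus bounded on $\mathcal U(\emptyset,\theta)$ for a suitable $\theta$.

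Let $\Lambda=t(A_1+\I A_2)$ and $F'=F\cup\{A_1,A_2\}$. By Wick's formula, the $\star_\Lambda$-product of the values of two diagrams is the sum over all ways of joining some free legs of the first to free legs of the second by $\Lambda$. If all labels lie in $I_{F'}$, expanding each new edge into $A_1$ and $A_2$ gives diagrams which obey both rules. Hence
\[
 C_{N,F'}\star_\Lambda C_{N,F'}\subseteq b_NC_{2N,F},
\]
where $b_N>0$ depends only on $N$ and $t$. Put $\theta_N'=\min\{1,\theta_{2N}/b_N\}$. Since $C_{N,F'}$ increases with $N$, we get $\mathcal U(F',\theta')\star_\Lambda\mathcal U(F',\theta')\subseteq\mathcal U(F,\theta)$.
\end{proof}

\subsection{Euclidean Subspaces and Random Tensors}

For linear maps $u,v\colon\RR^D\to E$, let $u^tAv$ be the matrix with entries $A(ue_a,ve_b)$. The Euclidean norm on $\RR^D$ is written $|\cdot|$. The next lemma replaces complemented Euclidean subspaces, which $E$ need not possess. The determinant argument in its proof is a standard device from the theory of $s$-numbers, cf.\ \cite{Pi}.

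\begin{lemma}\label{lem:euclid}
Let $\dim E=\infty$, $k\in\NN$ and $\kappa=(96k)^3$. For arbitrarily large $D$ there are linear maps $u,v\colon\RR^D\to E$, a form $A_0\in\A$, and, for all $A\in\A$, subspaces $W_A\subseteq\RR^D$ of codimension at most $D/(8k)$, with the following properties:
\begin{enumerate}
\item $s_D(u^tA_0v)\ge(2\kappa D)^{-1}$.
\item For all $w,w'\in\{u,v\}$, $f,f'\in W_A$ and $y\in E$,
\[
 |A(wf,w'f')|\le D^{-1}|f|\,|f'|,\qquad
 \max\big\{|A(wf,y)|,|A(y,wf)|\big\}\le D^{-1/5}|f|\,\|y\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma(j)\le1$ be the supremum of $s_j(u^tAv)$ over all $A\in\A$ and all contractions $u,v\colon\RR^n\to E$ with $n\ge j$. By restriction to singular vectors, it suffices to take $n=j$. Choose an Auerbach basis $x_1,\dots,x_j$ of a subspace of $E$, and extend the biorthogonal functionals $\rho_i$ to $E$ with norm one. The choice $ue_i=ve_i=x_i/\sqrt j$ and $A=j^{-1}\sum_i\rho_i\otimes\rho_i$ gives $\gamma(j)\ge j^{-2}$. So $j^3\gamma(j)\to\infty$, and there are arbitrarily large $D$ with
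\[
 j^3\gamma(j)\le D^3\gamma(D)\qquad\text{for all }j\le D.
\]
Fix such a $D\ge\E^{30}$ and put $L=\lceil D/(96k)\rceil$. Using $L!\ge(L/\E)^L$, we obtain
\begin{equation}\label{eq:gamma}
 \gamma(L)\le\kappa\gamma(D),\qquad
 t:=\sqrt L\,\big(\gamma(1)\cdots\gamma(L)\big)^{1/L}\le\E^3\kappa\gamma(D)\sqrt D .
\end{equation}
Choose contractions $u_0,v_0\colon\RR^D\to E$ and $A_0\in\A$ with $s_D(u_0^tA_0v_0)\ge\gamma(D)/2$.

Let $A\in\A$ and $w,w'\in\{u_0,v_0\}$. The matrix $w^tAw'$ has norm at most $\gamma(L)$ on a subspace of codimension $L-1$. We claim that also $|A(wf,y)|\le t|f|\,\|y\|$ for all $y\in E$ and all $f$ in a subspace of codimension at most $2(L-1)$. Otherwise we could successively choose orthonormal $f_1,\dots,f_L\in\RR^D$ and unit vectors $y_1,\dots,y_L\in E$ with
\[
 A(wf_j,y_j)>t\qquad\text{and}\qquad A(wf_j,y_i)=0\quad\text{for }i<j.
\]
The maps $e_j\mapsto wf_j$ and $e_i\mapsto y_i/\sqrt L$ are contractions from $\RR^L$ to $E$. Their matrix with respect to $A$ is triangular, with determinant greater than $(t/\sqrt L)^L=\gamma(1)\cdots\gamma(L)$. This contradicts the definition of $\gamma$ and proves the claim. The claim applies equally to the transpose of $A$.

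Let $W_A$ be the intersection of these eight subspaces. Its codimension is at most $4(L-1)+8(L-1)\le D/(8k)$. Define $u$ and $v$ by dividing $u_0$ and $v_0$ by $\sqrt{\kappa\gamma(D)D}$. Then \textit{i.)} and the first bound in \textit{ii.)} hold. In the claim, $t$ may be replaced by $\min\{1,t\}\le\sqrt t$. By \eqref{eq:gamma}, the second bound therefore holds with the constant $\E^{3/2}D^{-1/4}\le D^{-1/5}$.
\end{proof}

Let $\K$ be the set of real $D\times D$ matrices with $\|a\|_\HS\le1$ and $\|a\|\le D^{-1/5}$. Let $\K^\otimes$ be the set of all $a_1\otimes\dots\otimes a_6$ with $a_n\in\K$, and let $\Pi_\sigma$ be the operator permuting the factors of $(\RR^D)^{\otimes6}$ according to $\sigma$. The following is a variant of the known fact that random subspaces are approximate quantum error-correcting codes, see e.g.\ \cite{MTW}.

\begin{lemma}\label{lem:random}
Fix $d\in\NN$ and $0<\eps\le1$, and let $\xi_1,\dots,\xi_d$ be independent standard Gaussian vectors in $(\RR^D)^{\otimes6}$. With probability tending to one as $D\to\infty$, the following hold for all $a,b\in\K^\otimes$ and all $i,j$:
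\begin{enumerate}
\item $\big|\langle a\xi_i,\Pi_\sigma b\xi_j\rangle-\delta_{ij}\tr(a^t\Pi_\sigma b)\big|\le\eps$ for every permutation $\sigma$.
\item For every division of the six legs into two non-empty sets, $a\xi_i$, regarded as a matrix, has operator norm at most $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use three standard facts \cite[Thms.~6.2.1, 5.2.2 and 8.7.1]{V}, with absolute constants $c,C>0$. For a standard Gaussian vector $g$, the Hanson--Wright inequality bounds the probability of $|\langle g,Mg\rangle-\tr M|>t$ by $2\exp(-c\min\{t^2/\|M\|_\HS^2,\,t/\|M\|\})$. A $\lambda$-Lipschitz function of $g$ deviates from its mean by more than $t$ with probability at most $2\exp(-ct^2/\lambda^2)$. For a standard Gaussian matrix $g$, Chevet's inequality gives $\EE\|a'ga''\|\le C(\|a'\|_\HS\|a''\|+\|a'\|\,\|a''\|_\HS)$.

First fix $a$ and $b$. The matrix $M=a^t\Pi_\sigma b$ satisfies $\|M\|_\HS\le D^{-6/5}$ and $\|M\|\le D^{-12/5}$. We apply Hanson--Wright to $\xi_i$, or to the pair $(\xi_i,\xi_j)$ if $i\ne j$. The operator norm in \textit{ii.)} has mean at most $2CD^{-1/5}$ and is a $D^{-6/5}$-Lipschitz function of $\xi_i$. So for large $D$, each of the inequalities, with $\eps/2$ in place of $\eps$, fails with probability at most $2\exp(-c'\eps^2D^{12/5})$.

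The set $\K$ has a $D^{-7}$-net for $\|\cdot\|_\HS$ with at most $(3D^7)^{D^2}$ elements. Taking all twelve factors of $a$ and $b$ from this net gives $\exp(O(D^2\log D))$ events. As $12/5>2$, with probability tending to one all these inequalities hold, and also $|\xi_i|^2\le2D^6$ for every $i$. Arbitrary $a,b\in\K^\otimes$ are within $6D^{-7}$ of such net points in Hilbert--Schmidt norm. This changes the quantities in \textit{i.)} and \textit{ii.)} by $O(1/D)$, which finishes the proof.
\end{proof}

Since $|\tr(a^t\Pi_\sigma b)|\le\|a\|_\HS\|b\|_\HS\le1$, part \textit{i.)} implies in particular $|a\xi_i|\le\sqrt2$.

\subsection{Two Incompatible Topologies}

Assume now that $B\in\A$ is not Hilbertian, so that $\dim E=\infty$. We construct two systems by choosing data for the \emph{levels} $k=1,2,\dots$ in turn. The index $k$ is omitted when the level is clear.

Put $\kappa_k=(96k)^3$. By the criterion \eqref{eq:LP} there are $d$, an orthogonal matrix $U$, and vectors $x_i,y_j$ with $\sum_i\|x_i\|^2\le1$ and $\sum_j\|y_j\|^2\le1$, such that the linear functional
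\begin{equation}\label{eq:witness}
 \ell_k(A)=\sum_{i,j=1}^dU_{ij}A(x_i,y_j)\qquad\text{satisfies}\qquad\ell_k(B)\ge k\kappa_k^6 .
\end{equation}
Let $\pi_k\ge1$ be a strict upper bound for the projective norms of all tensors \eqref{eq:tensors} of the earlier levels. Choose $\eps>0$ with
\begin{equation}\label{eq:eps}
 (2d\pi_k)^k\eps\le1\qquad\text{and}\qquad2\cdot7!\,d^2\eps\le1 .
\end{equation}
Next choose a large $D\ge1/\eps$ and $u,v,A_0,W_A$ as in Lemma~\ref{lem:euclid}. Choose $\xi_1,\dots,\xi_d$ such that the conclusions of Lemma~\ref{lem:random} hold both for $(\xi_i)$ and for the vectors $\xi_j'=\sum_iU_{ij}\xi_i$. This is possible for large $D$, since the two families have the same distribution. For every linear contraction $R$ of $\RR^D$ define
\begin{equation}\label{eq:tensors}
 X_{k,R}=\sum_ix_i\otimes(uR)^{\otimes6}\xi_i,\qquad
 Y_{k,R}=\sum_jy_j\otimes(vR)^{\otimes6}\xi_j'.
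\end{equation}
Their projective norms are bounded uniformly in $R$, so the recursion can continue.

Let $I$ be the set of all pairs $(k,R)$, and let $I_A$ consist of those for which the range of $R$ lies in the space $W_A$ of level $k$. This defines two systems $(X_\iota)$ and $(Y_\iota)$. We call $(uR)^{\otimes6}\xi_i$ and $(vR)^{\otimes6}\xi_j'$ the \emph{tails} of level $k$. We also use tails as vertices with six legs, subject to the same two rules.

\begin{lemma}\label{lem:tails}
Consider a closed diagram consisting of $N$ tails of one level and any number of small vertices.
\begin{enumerate}
\item If some tail has two different neighbours, the value has modulus at most $2^{N/2}\eps$.
\item Suppose the diagram consists only of $(uR)^{\otimes6}\xi_i$ and $(uR')^{\otimes6}\xi_j$. Then its value differs from $c\,\delta_{ij}$ by at most $\eps$, where $|c|\le1$ and $c$ is independent of $i$ and $j$. The same holds for $v$ and $\xi'$.
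\end{enumerate}
\end{lemma}

\begin{proof}
We pull all edges back to $\RR^D$ using Lemma~\ref{lem:euclid}. An edge between two tails becomes a matrix $M$ with $\|M\|\le1/D$. It factors as $M=a^tb$, where $a=D^{-1/2}\cdot1$ and $b=D^{1/2}M$ belong to $\K$. An edge between a tail and a small vertex becomes a functional on $\RR^D$ of norm at most $D^{-1/5}$. It has the form $f\mapsto\langle af,e_1\rangle$ with $a\in\K$ of rank at most one. An edge between two small vertices contributes a factor of modulus at most one.

Apart from these factors, the value is therefore a Euclidean contraction of unit vectors and of tensors $a\xi_i$ or $a\xi_j'$ with $a\in\K^\otimes$. Part \textit{ii.)} now follows from Lemma~\ref{lem:random}\,\textit{i.)}.

For \textit{i.)}, contract the vertices two at a time, always along all their common edges. No loops are created. By the Cauchy--Schwarz inequality, the Euclidean norm of each result is at most the product of the two norms. Begin with the distinguished tail and one of its neighbours. Their common edges use a non-empty proper subset of the six legs, so by Lemma~\ref{lem:random}\,\textit{ii.)} this tail contributes only the factor $\eps$. Every other tail contributes at most $\sqrt2$.
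\end{proof}

\begin{lemma}\label{lem:tame}
The systems $(X_\iota)$ and $(Y_\iota)$ are tame.
\end{lemma}

\begin{proof}
The two cases are identical, so we treat $(X_\iota)$. Let $c(N)$ be the supremum of the moduli of the closed diagrams with at most $N$ large vertices. Then $c(0)\le1$. We show by induction that $c(N)$ is finite. Consider a closed diagram with exactly $N\ge1$ large vertices.

Suppose first that two large vertices of the same level have their last six legs joined to each other. By Lemma~\ref{lem:tails}\,\textit{ii.)}, contracting these legs leaves a tensor $\sum_{i,j}\gamma_{ij}\,x_i\otimes x_j$ with
\[
 \sum_{i,j}|\gamma_{ij}|\,\|x_i\|\,\|x_j\|\le1+d\eps\le2 .
\]
Each term is a multiple of a pair of small vertices, so the value has modulus at most $2c(N-2)$.

Suppose now that there is no such pair, and let $k$ be the highest level that occurs. If $k<N$, the projective norms give the bound $\pi_N^N$. If $k\ge N$, expand every vertex of level $k$ according to \eqref{eq:tensors} into small vertices and tails, at the cost of a factor $\sum_i\|x_i\|\le\sqrt d$. Expand every large vertex of lower level into small vertices, at the cost of a factor $\pi_k$. In the resulting diagrams every tail has two different neighbours, since otherwise all its legs would be joined to a single other tail. By Lemma~\ref{lem:tails}\,\textit{i.)} and \eqref{eq:eps}, the value has modulus at most $(\sqrt d\,\pi_k)^N2^{N/2}\eps\le1$.
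\end{proof}

\begin{lemma}\label{lem:pairing}
Let $A\in\A$ and $(k,R),(k,R')\in I_A$, and put $M=R^t(u^tAv)R'$. Then
\[
 \big|\langle\widehat X_{k,R}\star_A\widehat Y_{k,R'}\rangle_0-\ell_k(A)(\tr M)^6\big|\le1 .
\]
\end{lemma}

\begin{proof}
The scalar part is the sum over the $7!$ ways of joining the legs of $X_{k,R}$ to those of $Y_{k,R'}$ by $A$. Note that $\sum_{i,j}\|x_i\|\,\|y_j\|\le d$. If the two first legs are not joined to each other, the term has modulus at most $2d\eps$ by Lemma~\ref{lem:tails}\,\textit{i.)}.

The other terms are indexed by permutations $\sigma$ of six elements and equal
\[
 \sum_{i,j}A(x_i,y_j)\,\big\langle\xi_i,\Pi_\sigma M^{\otimes6}\xi_j'\big\rangle .
\]
Since $\|M\|\le1/D$, we can apply Lemma~\ref{lem:random}\,\textit{i.)} with $a=(D^{-1/2}\cdot1)^{\otimes6}$ and $b=(D^{1/2}M)^{\otimes6}$. It shows that the inner product differs from $U_{ij}\tr(\Pi_\sigma M^{\otimes6})$ by at most $\sqrt d\,\eps$. This trace is the product of the numbers $\tr M^n$, where $n$ runs through the cycle lengths of $\sigma$. It equals $(\tr M)^6$ for the identity. For every other $\sigma$ it has modulus at most $1/D\le\eps$, because $|\tr M^n|\le D^{1-n}$. So each of the $7!$ terms contributes an error of at most $2d^2\eps$, and \eqref{eq:eps} gives the claim.
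\end{proof}

\begin{theorem}\label{thm:coarsest}
Let $V$ be a complex normed space with a continuous antilinear involution. The following are equivalent:
\begin{enumerate}
\item There is a coarsest admissible topology on $\Sym(V)$.
\item For any two admissible topologies there is an admissible topology coarser than both.
\item Every continuous bilinear form on $V$ is Hilbertian.
\end{enumerate}
In this case the coarsest topology is the one of Proposition~\ref{prop:sufficient}.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{prop:sufficient}, it remains to deduce \textit{iii.)} from \textit{ii.)}. If \textit{iii.)} fails, some $B\in\A$ is not Hilbertian. Lemmas~\ref{lem:topology} and~\ref{lem:tame} then give admissible topologies $\tau_X$ and $\tau_Y$ for the two systems. Suppose that an admissible topology is coarser than both.

For every continuous Hermitian form $\Lambda$, the map $(X,Y)\mapsto\langle X\star_\Lambda Y\rangle_0$ is then continuous for $\tau_X\times\tau_Y$. Hence there is a finite $F\subseteq\A$ with
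\begin{equation}\label{eq:bounded}
 \sup_{\iota,\iota'\in I_F}\big|\langle\widehat X_\iota\star_\Lambda\widehat Y_{\iota'}\rangle_0\big|<\infty .
\end{equation}
The same holds for every $A\in\A$ in place of $\Lambda$. Indeed, write $A=\Lambda_1+\I\Lambda_2$ with $\Lambda_1,\Lambda_2$ Hermitian. The pairing for $\Lambda_1+z\Lambda_2$ is a polynomial in $z$ of degree at most seven, so its values at $z=0,\dots,7$ control its value at $z=\I$. Enlarging $F$, we may assume that $A\in F$.

Consider a level $k\ge|F|$, and let $P$ be the orthogonal projection onto $\bigcap_{A'\in F}W_{A'}$. This space has codimension at most $D/8$. Choose an orthogonal matrix $O$ such that $M=P(u^tAv)PO$ is positive semidefinite. The matrices $P(u^tAv)P$ and $u^tAv$ differ by a matrix of rank at most $D/4$, so $s_j(M)\ge s_{j+\lfloor D/4\rfloor}(u^tAv)$. Summing over $j\le\lceil D/2\rceil-\lfloor D/4\rfloor$ gives
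\[
 \tr M\ge\tfrac14\,\omega_k(A),\qquad\text{where}\quad\omega_k(A)=D\,s_{\lceil D/2\rceil}(u^tAv).
\]
Both $(k,P)$ and $(k,PO)$ lie in $I_F$. So \eqref{eq:bounded} and Lemma~\ref{lem:pairing} imply
\[
 \sup_k|\ell_k(A)|\,\omega_k(A)^6<\infty .
\]
By homogeneity this holds for every bounded real form $A$ on $E$. The functions $|\ell_k|\,\omega_k^6$ are continuous on the Banach space of these forms. By Baire's theorem they are uniformly bounded on some closed ball, say with centre $A_*$ and radius $2\rho>0$.

Fix $k$, and let $A_0$ be the form chosen at this level. By \eqref{eq:witness}, one of the forms $A_*\pm\rho B$, call it $A'$, satisfies $|\ell_k(A')|\ge\rho k\kappa_k^6$. The three forms
\[
 A^{(t)}=A'+t\rho A_0,\qquad t\in\{-1,0,1\},
\]
belong to the ball. Since $\ell_k$ is linear, at most one of them has $|\ell_k(A^{(t)})|<\rho k\kappa_k^6$. For $t\ne t'$, Weyl's inequality $s_{2j-1}(M-M')\le s_j(M)+s_j(M')$ and Lemma~\ref{lem:euclid}\,\textit{i.)} give
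\[
 \omega_k(A^{(t)})+\omega_k(A^{(t')})\ge\rho D\,s_D(u^tA_0v)\ge\frac{\rho}{2\kappa_k}.
\]
So at most one of the three has $\omega_k(A^{(t)})<\rho/(4\kappa_k)$. For some $t$ we therefore have
\[
 |\ell_k(A^{(t)})|\,\omega_k(A^{(t)})^6\ge4^{-6}\rho^7k .
\]
As $k$ is arbitrary, this contradicts the uniform bound.
\end{proof}

\section{Hilbert Spaces and Classical Banach Spaces}\label{sec:examples}

\subsection{The Exact Range of Estimates on a Hilbert Space}

Let $V\ne\{0\}$ be a Hilbert space. For $a>0$, let $\|\cdot\|_a^\bullet$ be the Fock norm of the inner product $a\langle\cdot|\cdot\rangle$. These norms define the topology of \cite{SW}. A bounded bilinear form $\Lambda$ determines a real linear operator $J$ by $\re\Lambda(x,y)=\re\langle x|Jy\rangle$, and $\|J\|=\|\Lambda\|$.

\begin{corollary}
An estimate $\|X\star_\Lambda Y\|_1^\bullet\le C\|X\|_a^\bullet\|Y\|_b^\bullet$ holds for some $C$, and then for $C=1$, if and only if
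\[
 a,b\ge1\qquad\text{and}\qquad(a-1)(b-1)\ge\|1+J\|^2 .
\]
The right-hand side equals $1+\|\Lambda\|^2$ if $\Lambda$ is antisymmetric, and $(1+\|\Lambda\|)^2$ if $\Lambda$ is symmetric.
\end{corollary}

\begin{proof}
Condition \eqref{eq:condition} reads $2\re\langle x|(1+J)y\rangle\le(a-1)\|x\|^2+(b-1)\|y\|^2$, which is equivalent to the stated inequalities. In the antisymmetric case $J$ is skew-adjoint on the underlying real Hilbert space, so $\|1+J\|^2=1+\|J\|^2$. In the symmetric case $J$ is self-adjoint and anticommutes with $\I$. Its spectrum is then symmetric, so $\|1+J\|=1+\|J\|$.
\end{proof}

The antisymmetric case is the Weyl--Moyal product. The symmetric case is the commutative one, to which the products studied in \cite{DLS} belong.

\subsection{Lebesgue Spaces and Operator Algebras}

Let $V=L^s$ be infinite-dimensional with $1<s<\infty$. Then $\tau_V$ is strictly coarser than the topology of \cite{W14}. Indeed, $V$ contains a complemented copy of $\ell^2$ or, in the purely atomic case, uniformly complemented copies of $\CC^D$. On these, the tensor $\sum_{a\le D}e_a\vee e_a$ has seminorms $p^\bullet$ of order at most $\sqrt D$ by \eqref{eq:upper}, while its projective norm is of order $D$. Theorem~\ref{thm:coarsest} decides for which $s$ there is a best topology.

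\begin{corollary}
Let $V$ be a Banach space with a continuous antilinear involution. A coarsest admissible topology exists if $V$ has type $2$ or is a $C^*$-algebra. For an infinite-dimensional space $V=L^s$ with $1\le s\le\infty$, it exists if and only if $s\ge2$.
\end{corollary}

\begin{proof}
If $V$ has type $2$, then $V'$ has cotype $2$, and every bounded operator $V\to V'$ factors through a Hilbert space by Kwapie\'n's theorem, see \cite[Chap.~3]{P}. On a $C^*$-algebra every bounded bilinear form is Hilbertian by the non-commutative Grothendieck inequality \cite{Ha}. These two cases cover $2\le s\le\infty$.

For $s<2$, the space $L^s$ contains a complemented copy of $\ell^s$, so it suffices to find a form on $\ell^s$ that is not Hilbertian. Let $s'$ be the conjugate exponent, and let $H_D$ be a Hadamard matrix of size $D=2^n$. By interpolation, $H_D$ has norm at most $D^{1/s'}$ as a map from $\ell^s$ to $\ell^{s'}$. Since $s\le s'$, the direct sum $B$ of the matrices $D^{-1/s'}H_D$ is a bounded form on $\ell^s$. In the block of size $D$, take $x_i=y_i=e_i/\sqrt D$ and $U=H_D/\sqrt D$. Then \eqref{eq:LP} equals $D^{1/2-1/s'}$, which is unbounded.
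\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AM} G.~Aubrun, A.~M\"uller-Hermes: \emph{Limit formulas for norms of tensor power operators}. arXiv:2410.23063.

\bibitem{BFFLS} F.~Bayen, M.~Flato, C.~Fr{\o}nsdal, A.~Lichnerowicz, D.~Sternheimer: \emph{Deformation theory and quantization I, II}. Ann. Phys. \textbf{111} (1978), 61--151.

\bibitem{CDP} W.-K.~Chen, N.~Dafnis, G.~Paouris: \emph{Improved H\"older and reverse H\"older inequalities for Gaussian random vectors}. Adv. Math. \textbf{280} (2015), 643--689. arXiv:1306.2410.

\bibitem{DLS} P.~Da Pelo, A.~Lanconelli, A.~I.~Stan: \emph{A sharp interpolation between the H\"older and Gaussian Young inequalities}. arXiv:1504.06156.

\bibitem{Ha} U.~Haagerup: \emph{The Grothendieck inequality for bilinear forms on $C^*$-algebras}. Adv. Math. \textbf{56} (1985), 93--116.

\bibitem{H} M.~Heins: \emph{Boundedness in strict deformation quantization}. arXiv:2609.16250.

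\bibitem{LP} J.~Lindenstrauss, A.~Pe{\l}czy\'nski: \emph{Absolutely summing operators in $\mathcal L_p$-spaces and their applications}. Studia Math. \textbf{29} (1968), 275--326.

\bibitem{MTW} F.~Ma, X.~Tan, J.~Wright: \emph{Haar random codes attain the quantum Hamming bound, approximately}. arXiv:2510.07158.

\bibitem{OMMY} H.~Omori, Y.~Maeda, N.~Miyazaki, A.~Yoshioka: \emph{Deformation quantization of Fr\'echet--Poisson algebras: convergence of the Moyal product}. In: Conf\'erence Mosh\'e Flato 1999, Vol.~II, Kluwer, 2000, 233--245.

\bibitem{Pi} A.~Pietsch: \emph{Eigenvalues and $s$-Numbers}. Cambridge University Press, 1987.

\bibitem{P} G.~Pisier: \emph{Factorization of Linear Operators and Geometry of Banach Spaces}. CBMS Regional Conference Series \textbf{60}, American Mathematical Society, 1986.

\bibitem{SW} M.~Sch\"otz, S.~Waldmann: \emph{Convergent star products for projective limits of Hilbert spaces}. J. Funct. Anal. \textbf{274} (2018), 1381--1423. arXiv:1703.05577.

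\bibitem{V} R.~Vershynin: \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{W14} S.~Waldmann: \emph{A nuclear Weyl algebra}. J. Geom. Phys. \textbf{81} (2014), 10--46. arXiv:1209.5551.

\bibitem{W19} S.~Waldmann: \emph{Convergence of star products: from examples to a general framework}. EMS Surv. Math. Sci. \textbf{6} (2019), 1--31. arXiv:1901.11327.

\end{thebibliography}

\end{document}
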